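\documentclass{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\newcommand{\PP}{\mathbb P}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\OO}{\mathcal O}
\newcommand{\II}{\mathcal I}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Possible numbers of hypersurfaces]{On the possible numbers of
hypersurfaces containing projective curves and varieties}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Harris and L'vovsky found the two largest values of the number of linearly
independent hypersurfaces of degree $m$ containing a non-degenerate curve in
$\PP^n$. In characteristic zero we describe all the values, for all $m\ge2$
and $n\ge3$, in terms of the degrees and genera of curves in $\PP^n$. We give
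a sharp criterion for a value to determine the degree and the genus. For
varieties of any fixed dimension and large codimension, we show that every
value up to the maximum occurs, apart from a finite pattern of gaps that does
not depend on the codimension, and we find the asymptotics of the last gap and
of the number of gaps.
\end{abstract}

\maketitle

\section{Introduction}

By results of Castelnuovo and Fano, the curves in $\PP^n$ that lie on the most
quadrics are the rational normal curves, followed by the linearly normal
curves of genus one. The same holds for hypersurfaces of any degree. (All
curves and varieties are integral and non-degenerate; see
Section~\ref{notation}.)

\begin{theorem}[Harris \cite{H}, L'vovsky {\cite[Theorems 1.4, 1.5]{L}}]
\label{old}
Let $X\subset\PP^n$ be a smooth curve, $n\ge3$, $m\ge2$. Then
$h^0(\II_X(m))\le\binom{m+n}n-(mn+1)$, with equality exactly for rational
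normal curves. For all other $X$ one has
$h^0(\II_X(m))\le\binom{m+n}n-m(n+1)$, with equality exactly for curves of
degree $n+1$ and genus~$1$.
\end{theorem}

Park \cite[Problem A]{P} asked for all the values of $h^0(\II_X(m))$ on
varieties of given dimension and codimension $c$, and for the varieties that
attain them. He settled the three largest values in every dimension, allowing
singularities. For curves and $m\ge c$ he went further \cite[Section 6]{P}, by
means of a theorem on curves of degree at most $2c$. Our first result puts no
restriction on $m$ or on the degree.

\begin{theorem}\label{values}
Let the characteristic be zero, $n\ge3$, and $m\ge2$. Write an integer
$a\ge0$, in the only possible way, as
\begin{equation}\label{adg}
 a=\binom{m+n}n-(md+1-g),\qquad d,g\in\ZZ,\quad 0\le g<m .
\end{equation}
There is a curve $X\subset\PP^n$ with $h^0(\II_X(m))=a$ if and only if there
is a curve of degree $d$ and genus $g$ in $\PP^n$. In that case some curve has
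both properties. The same statements hold with ``smooth curve'' in place of
``curve''.
\end{theorem}

\begin{corollary}\label{explicit}
Suppose in addition that $m\le n+1$. Then the values of $h^0(\II_X(m))$ on
curves in $\PP^n$, and also on smooth curves, are exactly the non-negative
integers of the form
\[
 \binom{m+n}n-(mn+1)-\alpha(m-1)-\beta m,\qquad \alpha,\beta\in\ZZ_{\ge0}.
\]
\end{corollary}

For $m\ge n+2$ a canonical curve gives a value that is not of this form.
Theorem~\ref{values} also yields an explicit list for smooth curves and all
$m$ when $n\le6$, by \cite{GP,Rat,C}. For instance, a smooth curve of degree
$d\ge4$ and genus $g\ge0$ exists in $\PP^3$ if and only if $g\le d(d-3)/6+1$
or $g=(b-1)(d-b-1)$ for some $b\in[1;d-1]$. Thus, for $m\ge13$, a smooth space
curve can impose $9m-11$ or $9m-9$ conditions on surfaces of degree $m$, but
never $9m-10$. The reference to degrees and genera in Theorem~\ref{values}
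cannot be avoided: every pair $(d,g)$ with $g\ge0$ appears in \eqref{adg} for
large $m$. So listing the values for all $m$ is \emph{equivalent} to the
classical degree--genus problem in $\PP^n$, which we do not solve here.

Next we extend the equality statements of Theorem~\ref{old}. Let
\[
 \pi(d,n)=\sum_{i\ge1}\bigl(d-1-i(n-1)\bigr)_+
\]
be Castelnuovo's bound for the genus of a curve of degree $d$ in $\PP^n$.

\begin{theorem}\label{char}
Let $n\ge3$, $m\ge2$, $d\ge n$, $0\le g<m$, and define $a$ by \eqref{adg}.
\begin{enumerate}
\item[(i)] Suppose that $g+m>\pi(d+1,n)$. Then, in any characteristic, a curve
$X\subset\PP^n$ satisfies $h^0(\II_X(m))=a$ if and only if it has degree $d$
and genus~$g$.
\item[(ii)] Suppose that the characteristic is zero, $a\ge0$, and $\PP^n$
contains a curve of degree $d+1$ and genus $g+m$. Then some such curve $X$
satisfies $h^0(\II_X(m))=a$, so the conclusion of {\rm(i)} fails.
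\end{enumerate}
\end{theorem}

The hypothesis of (i) says that Castelnuovo's bound rules out the curves
in~(ii). Since $\pi(n+1,n)=1$ and $\pi(n+2,n)=2$, the two characterizations in
Theorem~\ref{old} are the cases $(d,g)=(n,0)$ and $(n+1,1)$.

\begin{corollary}\label{rigid}
In characteristic zero, if $n\ge2m-1$, then exactly $m(m-1)$ of the values of
$h^0(\II_X(m))$ determine the degree and the genus of the curve
$X\subset\PP^n$. They are the numbers \eqref{adg} with $0\le d-n-g\le m-2$.
\end{corollary}

For varieties of dimension $k$ and codimension $c$, the largest value of
$h^0(\II_X(m))$ is
\[
 \delta=\delta(k,c,m)=\binom{m+k+c}m-\binom{m+k}k-c\binom{m+k-1}k,
\]
and for $m\ge3$ some smaller integers are not attained \cite{P}. We show that
for large $c$ these exceptions lie at a bounded distance from $\delta$, and we
find that distance asymptotically.

\begin{theorem}\label{higher}
Let the characteristic be zero, $k\ge1$, and $m\ge2$. There is a finite set
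$G(k,m)$ of positive integers with the following property. For all
sufficiently large $c$, the values of $h^0(\II_X(m))$ on $k$-dimensional
varieties $X\subset\PP^{k+c}$ are exactly the integers $a\in[0;\delta]$ with
$\delta-a\notin G(k,m)$. For fixed $k$ and $m\to\infty$,
\[
 \max G(k,m)=\frac{m^{k+1}}{k\cdot k!}+O(m^{k+1/2}),\qquad
 \#G(k,m)=\frac{m^{k+1}}{2k\cdot k!}+O(m^{k+1/2}).
\]
\end{theorem}

By Corollary~\ref{explicit}, $G(1,m)$ consists of the $\binom{m-1}2$ gaps of
the semigroup generated by $m-1$ and $m$. For $k\ge2$ we do not determine
$G(k,m)$ exactly.

The results on curves rest on a dichotomy. If a curve of degree $d$ imposes
fewer conditions than Castelnuovo's method guarantees for curves of degree
$d+1$, then its Hilbert function already equals its Hilbert polynomial
(Proposition~\ref{key}). In the remaining cases the number $g$ in \eqref{adg}
is less than $\pi(d+1,n)/2$, and this is just small enough for non-special
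curves and curves on K3 surfaces to realize every genus. For
Theorem~\ref{higher} we obtain the values near $\delta$ from cones over curves
with multisecant lines, and the other values from joins. Inner projections
then show that the gaps stabilize.

There is a parallel problem on the sizes of $m$-fold sumsets, that is, on
monomial curves. Rajagopal \cite{Raj} solved it for $n$ very large compared to
$m$. In that range his theorem supplies possibly singular curves for all the
values in Corollary~\ref{explicit}. Our use of joins, of an additive basis of
order two, and of corrections on successive scales has counterparts in his
construction. Curves of maximal rank were used for related questions by
Ballico and Ventura \cite{BV}.

\subsection{Notation and conventions}\label{notation}
The ground field $\Bbbk$ is algebraically closed. Its characteristic is
arbitrary in Section~\ref{prelim} and in Theorem~\ref{char}(i), and zero in
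the other proofs. A \emph{variety} $X\subset\PP^n$ is an integral closed
subscheme that lies in no hyperplane; it may be singular. \emph{Genus} means
arithmetic genus. We write $S_X$ for the homogeneous coordinate ring and
\[
 h_X(i)=\dim(S_X)_i=\binom{i+n}n-h^0(\II_X(i))
\]
for the Hilbert function. We put $x_+=\max(x,0)$, and $[a;b]$ stands for the
integers from $a$ to $b$. For subspaces $U,V$ of an algebra, $UV$ is the span
of all products. A \emph{gap} of a semigroup $\Sigma\subset\ZZ_{\ge0}$ is a
positive integer outside $\Sigma$; semigroups contain~$0$.

\section{Preliminaries on hyperplane sections}\label{prelim}

We begin with a special case of the linear Kneser theorem of Hou, Leung and
Xiang \cite{HLX}. Theorems of this kind were applied to linear systems on
curves in \cite{CZ}.

\begin{lemma}\label{kneser}
Let $L/K$ be a field extension of degree $d$ with no intermediate fields, and
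let $U,V\subset L$ be non-zero $K$-subspaces. Then
$\dim UV\ge\min(d,\dim U+\dim V-1)$.
\end{lemma}

\begin{proof}
We use induction on $\dim V$. We may assume that $1\in V$, $\dim V>1$, and
$U\ne L$. Then $K[V]=L$, so $uV\not\subset U$ for some $u\in U$. Put
$U'=U+uV$ and $V'=V\cap u^{-1}U$. We have $1\in V'\ne V$, $U'V'\subset UV$,
and $\dim U'+\dim V'=\dim U+\dim V$. Now apply the induction hypothesis to
$U'$ and $V'$.
\end{proof}

Let $X\subset\PP^n$ be a curve of degree $d$, $n\ge2$. Let $K$ be the function
field of the dual projective space, $\ell$ the generic linear form, and
$R=(S_X\otimes K)/(\ell)$. Then $\dim_KR_i=h_X(i)-h_X(i-1)$. The scheme
$\operatorname{Proj}R$ is the spectrum of a separable field extension $L/K$ of
degree $d$. The triples $(p,q,H)$, with $p\ne q$ points of $X$ and $H$ a
hyperplane through them, form an irreducible variety. Hence the Galois group
is doubly transitive, and $L/K$ has no intermediate fields.

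For $f\in R_i$ put $\bar f=f/x_0^i\in L$, and let $V\subset L$ be the image of
$R_1$. The image of $R_i$ is then $V^i$. The map $R_1\to V$ is bijective: if a
linear form $v$ vanishes on $\operatorname{Spec}L$, then $v/\ell$ is a regular
function on $X_K$, hence a constant. So $\dim V=n$, and Lemma~\ref{kneser}
gives Castelnuovo's inequality (see \cite{B} for positive characteristic):
\begin{equation}\label{cast}
 \dim R_i\ge\dim V^i\ge\min\bigl(d,\,i(n-1)+1\bigr).
\end{equation}
Put
\[
 \mu_m(d)=1+\sum_{i=1}^m\min\bigl(d,\,i(n-1)+1\bigr).
\]
This function is non-decreasing in $d$. We have
\begin{equation}\label{bounds}
 md+1-\pi(d,n)\le\mu_m(d)\le h_X(m)\le h^0(\OO_X(m))\le md+1 .
\end{equation}
For large $m$ this shows that the genus $g$ of $X$ is at most $\pi(d,n)$.
Since $\pi(d,n)=d-n$ for $n\le d\le2n-1$, it follows that
\begin{equation}\label{special}
 d<n+g\quad\Longrightarrow\quad d\ge2n\ \text{ and }\ g\ge n+1 .
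\end{equation}

For $d\le2n-2$ the next proposition also follows from
\cite[Theorem 3.2]{P}.

\begin{proposition}\label{key}
Let $X\subset\PP^n$ be a curve of degree $d$ and genus $g$. If
$h_X(m)<\mu_m(d+1)$, then $h_X(m)=md+1-g$.
\end{proposition}

\begin{proof}
By hypothesis, $\dim R_i<\min(d+1,i(n-1)+1)$ for some $i\in[1;m]$. Comparing
with \eqref{cast}, we see that $d\le i(n-1)$ and that $R_i\to L$ is bijective.
Applying \eqref{cast} in degree $i-1$, we get
\begin{equation}\label{codim}
 \dim V^{i-1}\ge d-n+2 .
\end{equation}

We claim that $R_{i+1}=x_0R_i$. Otherwise there is a non-zero linear
functional $\lambda$ on $R_{i+1}$ that vanishes on $x_0R_i$. For $v\in R_1$
define $\lambda_v\in L^*=\operatorname{Hom}_K(L,K)$ by
$\lambda_v(\bar f)=\lambda(vf)$, $f\in R_i$. Put
\[
 U'=\{\lambda_v\mid v\in R_1\}\subset L^*,\qquad
 V'=\{\bar w\mid w\in R_1,\ \lambda_w=0\}\subset L .
\]
Then $U'\ne0$, $1\in V'$, and $\dim U'+\dim V'=n$. Since $L^*$ is a
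one-dimensional vector space over $L$, Lemma~\ref{kneser} gives
$\dim V'U'\ge n-1$. On the other hand, if $\lambda_w=0$ and $f\in R_{i-1}$,
then
\[
 (\bar w\lambda_v)(\bar f)=\lambda(vwf)=\lambda_w(\overline{vf})=0 .
\]
So $V'U'$ annihilates $V^{i-1}$, and $\dim V'U'\le n-2$ by \eqref{codim}. This
contradiction proves the claim.

It follows that $R_{t+1}=x_0R_t$ for all $t\ge i$. Together with \eqref{cast},
this gives $\dim R_t=d$ for all $t\ge i$. Hence $h_X$ coincides with the
Hilbert polynomial in all degrees $\ge i$.
\end{proof}

\section{The excess of a variety}

Let $X\subset\PP^n$ have dimension $k\ge1$ and codimension $c$. Its
\emph{excess} $\eps_X$ is defined by
\begin{equation}\label{excess}
 \sum_{i\ge0}h_X(i)t^i=\frac{1+ct}{(1-t)^{k+1}}+\sum_{i\ge0}\eps_X(i)t^i .
\end{equation}
Thus $\eps_X(0)=\eps_X(1)=0$ and $h^0(\II_X(m))=\delta(k,c,m)-\eps_X(m)$. For
$m\ge2$ we put
\[
 M=m+k-2,\qquad A=\binom Mk,\qquad T=\binom{M+1}k .
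\]
The following estimates come from the usual method of hyperplane sections
(cf.\ \cite{H,P}).

\begin{proposition}\label{exbounds}
Let $c\ge1$ and $\deg X=c+1+e$. Then $\eps_X$ is non-decreasing, and
$\min(e,c)A\le\eps_X(m)\le eT$ for $m\ge2$.
\end{proposition}

\begin{proof}
If $k=1$, then \eqref{cast} gives $\eps_X(i)-\eps_X(i-1)\ge\min(e,c)$ for
$i\ge2$. If $k>1$, a general hyperplane section $Y$ is a variety with the same
$c$ and $e$. From $h_X(i)-h_X(i-1)\ge h_Y(i)$ we get
$\eps_X(i)-\eps_X(i-1)\ge\eps_Y(i)$. Monotonicity and the lower bound follow
by induction on $k$.

Similarly $h^0(\OO_X(i))-h^0(\OO_X(i-1))\le h^0(\OO_Y(i))$. Starting from
\eqref{bounds}, induction gives
$h^0(\OO_X(m))\le T\deg X+\binom{m+k-1}{k-1}$. The coefficient of $t^m$ in
$(1+ct)/(1-t)^{k+1}$ is $(c+1)T+\binom{m+k-1}{k-1}$, whence the upper bound.
\end{proof}

To compare different codimensions we use Green's partial elimination ideals
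\cite{G}. They were applied to inner projections by Han and Kwak \cite{HK}.

\begin{proposition}\label{inner}
Suppose that $\eps_X(2)<c$. Let $X'\subset\PP^{n-1}$ be the closure of the
projection of $X$ from a general point $p\in X$. Then $\dim X'=k$ and
$\eps_{X'}=\eps_X$.
\end{proposition}

\begin{proof}
Consider first any $X$ with $c\ge1$. The smooth point $p$ is not a vertex of
$X$, so $\dim X'=k$. For $x\in X$, let $D_x$ be the space of linear forms
$dQ_x$, where $Q$ runs over the quadrics containing $X$. Let $\rho(X)\le c$ be
its dimension for general $x$.

Take $p=(1:0:\dots:0)$ and $P=\Bbbk[x_1,\dots,x_n]$. Let $K_i\subset P$ be the
ideal spanned by the forms $f$ such that some form
$x_0^if+(\text{terms of lower degree in }x_0)$ vanishes on $X$. Then $K_0$ is
the ideal of $X'$, and $(K_1)_1=D_p$. Moreover
$K_1\subset K_2\subset\dots\subset J$, where $J$ is the ideal of the tangent
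space to $X$ at $p$; it is generated by $c$ independent linear forms.
Filtering by the degree in $x_0$, we get
\[
 h_X(m)=h_{X'}(m)+\sum_{i=1}^m\dim(P/K_i)_{m-i}.
\]
If $\rho(X)=c$, then $K_i=J$ for all $i\ge1$. The sum is then
$\binom{m+k-1}k$, which means that $\eps_{X'}=\eps_X$. In general, the case
$m=2$ reads
\begin{equation}\label{drop}
 \eps_X(2)=\eps_{X'}(2)+c-\rho(X).
\end{equation}

It remains to show that $\rho(X)<c$ implies $\eps_X(2)\ge c$. For $c=1$ this
follows from \eqref{drop}, as $X'=\PP^k$. Let $c\ge2$. The quadrics containing
$X'$ are the quadrics containing $X$ that do not involve $x_0$, and their
differentials at any point vanish at $p$. If $\rho(X)>0$, then for a general
pair $(p,x)$ some element of $D_x$ does not vanish at $p$, because $X$ is
non-degenerate. Therefore $\rho(X')\le(\rho(X)-1)_+<c-1$. By induction
$\eps_{X'}(2)\ge c-1$, and \eqref{drop} gives $\eps_X(2)\ge c$.
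\end{proof}

\section{A numerical semigroup}

Fix $k\ge1$ and $m\ge2$. For $j\in[0;m-1]$ put
\[
 \varphi(j)=(j+1)A-\binom{M-j}k ,
\]
and let $\Sigma$ be the semigroup generated by $A$ and these numbers. Note
that $\varphi(0)=0$ and $\varphi(1)=A+W$, where $W=\binom{M-1}{k-1}=kA/M$. In
the next section the elements of $\Sigma$ are realized as excesses.

\begin{proposition}\label{semigroup}
The semigroup $\Sigma$ has finitely many gaps. For fixed $k$ and $m\to\infty$,
its largest gap is at most $AM/k+O(m^{k+1/2})$, and the number of its gaps is
at most $AM/(2k)+O(m^{k+1/2})$.
\end{proposition}

\begin{proof}
The first assertion holds because $A$ and $\varphi(m-2)=(m-1)A-1$ are coprime.
Now let $m$ be large; all implied constants depend only on $k$. We claim that
\begin{equation}\label{block}
 [\beta;\beta+W-1]\subset\Sigma\quad\text{for some }\beta=O(m^{k+1/2}).
\end{equation}
For $k=1$ we have $W=1$ and take $\beta=0$. Let $k\ge2$. Consider the pairs
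$(l,h)$ such that $l\in[2;k]$, $h\in\{1,2,4,\dots\}$, and $h^l\le m$. For
these pairs $lh\le k\sqrt m\le m-1$. Put
\[
 \gamma(l,h)=\sum_{i=0}^l(-1)^i\binom li\binom{M-ih}k
 =\sum_{a_1,\dots,a_l=0}^{h-1}\binom{M-l-a_1-\dots-a_l}{k-l}.
\]
The second expression comes from writing a difference of step $h$ as a sum of
$h$ differences of step $1$. It shows that $\gamma(k,1)=1$, and that
$\gamma(l,h)$ lies between two positive constant multiples of $h^lm^{k-l}$.

List these numbers as $\gamma_1=1,\gamma_2,\dots,\gamma_r$, with $l$
decreasing and, for each $l$, with $h$ increasing. Put $\gamma_{r+1}=W$. For
each $l$ the last $h$ satisfies $h^l>m/2^l$, and $W=O(m^{k-1})$. So there is
an integer $\kappa$, depending only on $k$, with
$\gamma_{\nu+1}\le\kappa\gamma_\nu$ for all $\nu$. Successive division with
remainder writes each $x\in[0;W-1]$ as $\sum_{\nu=1}^rq_\nu\gamma_\nu$ with
$q_\nu\in[0;\kappa]$.

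A difference of order $l\ge2$ annihilates linear functions, so
\[
 \gamma(l,h)=\sum_{i\text{ odd}}\binom li\varphi(ih)
 -\sum_{i\text{ even}}\binom li\varphi(ih).
\]
Thus $\gamma_\nu=\gamma_\nu^+-\gamma_\nu^-$, where $\gamma_\nu^\pm\in\Sigma$
and $\gamma_\nu^-=O(hm^k)$. Put $\beta=\kappa\sum_\nu\gamma_\nu^-$. Since $h$
runs over powers of $2$ not exceeding $\sqrt m$, we have $\beta=O(m^{k+1/2})$.
Finally,
\[
 \beta+x=\sum_\nu\bigl(q_\nu\gamma_\nu^++(\kappa-q_\nu)\gamma_\nu^-\bigr)
 \in\Sigma ,
\]
which proves \eqref{block}.

Let $e\ge0$. Adding the elements $(e-u)A+u(A+W)$, $u\in[0;e]$, to the interval
\eqref{block}, we find that $\Sigma$ contains $(e+1)W$ consecutive integers
starting at $\beta+eA$. So $[\beta+eA;\beta+(e+1)A-1]$ contains at most
$(A-(e+1)W)_+$ gaps. Hence all gaps are less than $\beta+A^2/W$, and there are
at most $\beta+A^2/(2W)$ of them. Since $A/W=M/k$, the proof is complete.
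\end{proof}

\section{Varieties with a prescribed number of equations}

We use three known theorems on curves in $\PP^n$, $n\ge3$.

\begin{theorem}[Ballico and Ellia \cite{BE}]\label{BE}
If $g\ge0$ and $d\ge n+g$, then there is a smooth curve $X\subset\PP^n$ of
degree $d$ and genus $g$ such that
$h_X(i)=\min\bigl(id+1-g,\binom{i+n}n\bigr)$ for all $i\ge1$.
\end{theorem}

\begin{theorem}[Knutsen {\cite[Theorem 1.1]{K}}]\label{K3}
Put $s=n-1$. If $d\ge2n$ and $0\le g<d^2/(4s)$, then there is a smooth curve
$C\subset\PP^n$ of degree $d$ and genus $g$ on a smooth K3 surface
$S\subset\PP^n$ of degree $2s$ with $\operatorname{Pic}S=\ZZ H\oplus\ZZ C$.
Here $H$ is the hyperplane class.
\end{theorem}

The curve $C$ is non-degenerate because $d>\deg S$.

\begin{theorem}[Noma \cite{N}]\label{Noma}
A curve in $\PP^n$ of degree $d$ and genus $g\ge n-2$ is $(d-2n+4)$-regular,
except possibly when it is embedded by a complete linear system of degree at
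least $2g+2$.
\end{theorem}

\begin{proposition}\label{half}
If $n\ge3$, $d\ge n$, and $0\le2g<\pi(d+1,n)$, then $\PP^n$ contains a smooth
curve of degree $d$ and genus~$g$.
\end{proposition}

\begin{proof}
If $d\le2n-1$, then $\pi(d+1,n)\le d-n+2$. So $g\le d-n$, and
Theorem~\ref{BE} applies. If $d\ge2n$, then Theorem~\ref{K3} applies, because
$\pi(d+1,n)=\sum_{i\ge1}(d-is)_+\le d^2/(2s)$.
\end{proof}

\begin{proposition}\label{normal}
Let $n\ge3$ and $m\ge2$, and let $X\subset\PP^n$ be a curve of degree $d$ and
genus $g<2m$. Then there is a curve $C\subset\PP^n$ of the same degree and
genus, either smooth or equal to $X$, with
$h_C(m)=\min\bigl(md+1-g,\binom{m+n}n\bigr)$.
\end{proposition}

\begin{proof}
If $d\ge n+g$, use Theorem~\ref{BE}. Let $d<n+g$. By \eqref{special},
$g\ge n+1$, so $d\le2g-2$. If $d\le m+2n-3$, then $X$ is $(m+1)$-regular by
Theorem~\ref{Noma}, and we take $C=X$.

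With $s=n-1$, we are left with the case
\[
 m+2s\le d\le g+s\le2m-1+s .
\]
Here $m\ge s+1\ge3$ and $d^2\ge8ms>4sg$. Take $C\subset S$ as in
Theorem~\ref{K3}, and put $D=mH-C$. Then
\[
 D\cdot H=2sm-d>0,\qquad D^2=2sm^2-2md+2g-2\ge2(m-1)(sm-g)-2\ge2 .
\]
It is enough to show that $D$ is nef. Indeed, then $H^1(S,D)=0$. The surface
$S$ is projectively normal \cite{SD}, and $md>2g-2$, so
$h_C(m)=h^0(\OO_C(m))=md+1-g$.

Suppose that $E\cdot D<0$ for a prime divisor $E$. Since $D$ is effective by
Riemann--Roch, $E^2=-2$. Write $E=xH+yD$ with $x,y\in\ZZ$, and put
$r=E\cdot H>0$ and
\[
 \Delta=(D\cdot H)^2-2sD^2=d^2-4s(g-1)\ge8s .
\]
A direct computation gives
\[
 r^2+4s=y^2\Delta,\qquad 2s\,E\cdot D=r\,D\cdot H-y\Delta .
\]
Hence $y\Delta>r\,D\cdot H>0$. Squaring, we get
$\Delta(r^2+4s)>r^2(\Delta+2sD^2)$, that is, $r^2D^2<2\Delta$. But
$r^2\ge\Delta-4s\ge\Delta/2$, so the even number $D^2$ equals $2$. Then
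$(m-1)(sm-g)\le2$, which forces $m=3$, $s=2$, $g=5$, and $d=7$. Now
$\Delta=17$ and $D\cdot H=5$. From $r^2<17$ and $r^2+8=17y^2$ we get $r=3$ and
$y=1$. This is incompatible with $r=4x+5y$.
\end{proof}

We turn to higher dimension. The next lemma constructs rational curves with
prescribed double points and multisecant lines. Curves of degree at most $2n-2$
with one such line appear in \cite[Section 3]{P}.

\begin{lemma}\label{secants}
Let $g,u,s\ge0$ and $j_1,\dots,j_s\ge1$ be integers. Put
$z=2g+\sum(j_\nu+2)$ and $d=n+u+g+\sum j_\nu$. If $n\ge2z+3\sqrt d+7$, then
there is a curve $Y\subset\PP^n$ with
\[
 h_Y(i)=id+1-g-\sum_\nu(j_\nu+1-i)_+\qquad\text{for all }i\ge2 .
\]
\end{lemma}

\begin{proof}
Let $P_a\subset\Bbbk[x]$ be the space of polynomials of degree at most $a$.
Choose a set $Z\subset\mathbb A^1$ of $z$ points, with monic equation $f$.
Divide it into $g$ pairs and $s$ groups of sizes $j_\nu+2$. Let
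$V_0\subset P_{z-1}$ consist of the polynomials that are constant on each pair
and agree with an element of $P_1$ on each group. Then $\dim V_0=g+2s$. The
restriction of $V_0^i$ to $Z$ consists of the functions that are constant on
each pair and agree with an element of $P_i$ on each group. Its codimension in
$\Bbbk^Z$ is $g+\sum(j_\nu+1-i)_+$.

Put $t=d-z\ge z$ and $q=\lceil\sqrt t\,\rceil$. The set
\[
 B=[0;z]\cup[0;q]\cup[t-q;t]\cup(q\ZZ\cap[0;t])
\]
satisfies $B+B=[0;2t]$, and
\[
 \#B\le z+3\sqrt d+5\le n+1-g-2s\le t+1 .
\]
Enlarge $B$ inside $[0;t]$ to a set with $n+1-g-2s$ elements, and let
$U\subset P_t$ be the span of the corresponding monomials. Then $U^2=P_{2t}$,
$U\supset P_z$, and $x^t\in U$. The space $V=V_0\oplus fU\subset P_d$ has
dimension $n+1$ and contains $1$. It defines a curve $Y\subset\PP^n$ with
$h_Y(i)=\dim V^i$.

We have $UV\supset fU^2+U=P_{t+d}$. For $a\ge t$ we have
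$P_aV\supset fP_aU+P_a=P_{a+d}$. Therefore
$V^i\supset fUV^{i-1}=fP_{id-z}$ for $i\ge2$. So $V^i$ contains the kernel of
the restriction $P_{id}\to\Bbbk^Z$, and it has the same image as $V_0^i$. The
formula follows.
\end{proof}

\begin{proposition}\label{realize}
Fix $k\ge1$ and $m\ge2$. If $c$ is sufficiently large, then every
$x\in\Sigma\cap[0;\delta(k,c,m)]$ equals $\eps_X(m)$ for some $k$-dimensional
variety $X\subset\PP^{k+c}$.
\end{proposition}

\begin{proof}
\emph{Step 1: there is a constant $C=C(k,m)$ such that, for large $c$, every
integer $x$ with $Cc\le x\le\delta$ occurs.}

For a positive integer $b$ put
\[
 \sigma(b)=\sum_{i=2}^mi\binom{m-i+b-1}{m-i}=O(b^{m-2}).
\]
Given $t\in[0;\sigma(b)]$, write $\binom{m+b-k}m-t=md_0+1-g_0$ with
$0\le g_0<m$. As $b\to\infty$, the number $d_0$ grows like a positive multiple
of $b^m$, uniformly in $t$. So we can fix $b=b(k,m)\ge k+3$ such that, for all
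these $t$,
\[
 d_0\ge b-k+g_0,\qquad (m-1)d_0+1-g_0\ge\binom{m-1+b-k}{m-1}.
\]
Theorem~\ref{BE} gives a curve in $\PP^{b-k}$ with no equations of degree less
than $m$ and with exactly $t$ independent equations of degree $m$. The cone
$F_t\subset\PP^{b-1}$ over this curve has dimension $k$ and the same two
properties.

Let $n=k+c\ge b+3$. For $d\ge n-b$, let $Y_d\subset\PP^{n-b}$ be a rational
curve of degree $d$ given by Theorem~\ref{BE}. The join $J\subset\PP^n$ of
$Y_d$ and $F_t$ is a variety of dimension $k+2$ with coordinate ring
$S_{Y_d}\otimes S_{F_t}$. Hence
\[
 h_J(m)=\Phi(d)-t,\qquad
 \Phi(d)=\sum_{i=0}^m
 \min\left(id+1,\binom{i+n-b}i\right)\binom{m-i+b-1}{m-i}.
\]
The terms with $i\le1$ do not depend on $d$, so
$0\le\Phi(d+1)-\Phi(d)\le\sigma(b)$. Also $\Phi(d)=\binom{m+n}n$ for large
$d$, and $\Phi(n-b)\le Cc$ for some $C=C(k,m)$. Thus $h_J(m)$ takes every
integer value between $Cc$ and $\binom{m+n}n$.

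The section of a variety of dimension at least $2$ by a general hypersurface
of degree $m+1$ is integral by Bertini's theorem. By B\'ezout's theorem it has
no new equations of degree at most $m$. Cutting $J$ twice in this way, we get
a $k$-dimensional variety $X$ with $h_X(m)=h_J(m)$. An excess $x$ with
$Cc\le x\le\delta$ corresponds to a value of $h_X(m)$ between $Cc$ and
$\binom{m+n}n$, so Step 1 is proved.

\emph{Step 2: for large $c$, every $x\in\Sigma$ with $x\le Cc$ occurs.}

Write $x=x'+u\varphi(1)$, where $x'$ is the least element of $\Sigma$
congruent to $x$ modulo $\varphi(1)$. There are finitely many possible $x'$.
For each of them fix an expression $x'=gA+\sum\varphi(j_\nu)$ with $g\ge0$ and
$j_\nu\in[1;m-1]$. Apply Lemma~\ref{secants} to these data in $\PP^{c+1}$. Its
hypothesis holds for large $c$, because $z$ is bounded and $d=O(c)$. The
resulting curve $Y$ has excess
\[
 \eps_Y(i)=g(i-1)_++u\psi_1(i)+\sum_\nu\psi_{j_\nu}(i)\qquad(i\ge0),
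\]
where $\psi_j(i)=(j+1)(i-1)_+-(i-1-j)_+$.

Let $X\subset\PP^{k+c}$ be the $k$-dimensional cone over $Y$. By
\eqref{excess}, the generating series of $\eps_X$ is that of $\eps_Y$ divided
by $(1-t)^{k-1}$. The sequence $(i-1-j)_+$ has generating series
$t^{j+2}/(1-t)^2$. For $j\in[0;m-1]$, the coefficient of $t^m$ in
$t^{j+2}/(1-t)^{k+1}$ is $\binom{M-j}k$. Therefore
$\eps_X(m)=gA+u\varphi(1)+\sum\varphi(j_\nu)=x$.
\end{proof}

\section{Proofs of main results}

\begin{proof}[Proof of Theorem~\ref{char}]
Put $N=md+1-g$, so that $h^0(\II_X(m))=a$ means $h_X(m)=N$. Under the
hypothesis of (i),
\[
 N<m(d+1)+1-\pi(d+1,n)\le\mu_m(d+1).
\]
Suppose that $h_X(m)=N$. Since $m(d-1)+1<N<\mu_m(d+1)$, the inequalities
\eqref{bounds} give $\deg X=d$. By Proposition~\ref{key}, the genus of $X$ is
$g$.

Conversely, let $X$ have degree $d$ and genus $g$. Since $md>2g-2$, we have
$h_X(m)\le h^0(\OO_X(m))=N<\mu_m(d+1)$. Proposition~\ref{key} gives
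$h_X(m)=N$. This proves (i).

Part (ii) is Proposition~\ref{normal} for degree $d+1$ and genus $g+m<2m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{values}]
Suppose that a curve of degree $d$ and genus $g$ exists. Since $a\ge0$,
Proposition~\ref{normal} gives a curve $C$ of this degree and genus with
$h^0(\II_C(m))=a$. It is smooth if the original curve is.

Conversely, let $h^0(\II_X(m))=a$. Then $md+1-g\ge\mu_m(n)=mn+1$, so $d\ge n$.
If $g+m>\pi(d+1,n)$, then $X$ itself has degree $d$ and genus $g$, by
Theorem~\ref{char}(i). Otherwise $2g<g+m\le\pi(d+1,n)$, and
Proposition~\ref{half} gives a smooth curve of degree $d$ and genus $g$.
\end{proof}

\begin{proof}[Proof of Corollaries~\ref{explicit} and~\ref{rigid}]
Let $m\le n+1$, so that $g\le n$ in \eqref{adg}. By \eqref{special} and
Theorem~\ref{BE}, a curve of degree $d$ and genus $g$ exists if and only if
$d\ge n+g$, and it can then be chosen smooth. Now
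\[
 \binom{m+n}n-(mn+1)-a=g(m-1)+(d-n-g)m .
\]
In any expression $\alpha(m-1)+\beta m$ of this number with $\alpha\ge0$, we
have $\alpha\equiv g\pmod m$, hence $\alpha\ge g$ and $\beta\le d-n-g$. So an
expression with $\alpha,\beta\ge0$ exists if and only if $d\ge n+g$. This
proves Corollary~\ref{explicit}.

Now let $n\ge2m-1$. By the above, the attained values are the numbers $a\ge0$
in \eqref{adg} with $d\ge n+g$, and each is attained in degree $d$. If
$d-n-g\ge m-1$, then a curve of degree $d+1$ and genus $g+m$ exists by
Theorem~\ref{BE}. By Theorem~\ref{char}(ii), the value is also attained in
degree $d+1$. If $0\le d-n-g\le m-2$, then $d\le2n-2$, so
$\pi(d+1,n)=d+1-n<g+m$. By Theorems~\ref{BE} and~\ref{char}(i), the number $a$
is then attained, and it determines the degree and the genus.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{higher}]
Let $G_c$ be the set of integers in $[0;\delta(k,c,m)]$ that are not of the
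form $\eps_X(m)$ with $X$ of dimension $k$ and codimension $c$. By
Propositions~\ref{semigroup} and~\ref{realize}, for large $c$ the set $G_c$ is
contained in the finite set of gaps of $\Sigma$. For large $c$, both $c$ and
$\delta(k,c,m)$ exceed all these gaps.

Let $c$ be large and $x\in G_{c-1}$. Suppose that $x=\eps_X(m)$ for some $X$
of codimension $c$. Then $\eps_X(2)\le x<c$ by Proposition~\ref{exbounds}, and
Proposition~\ref{inner} realizes $x$ in codimension $c-1$, a contradiction.
Hence $G_{c-1}\subset G_c$. So the sets $G_c$ are eventually equal to one
finite set $G=G(k,m)$. It does not contain $0$, since $0\in\Sigma$.

We have $A=m^k/k!+O(m^{k-1})$, so Proposition~\ref{semigroup} gives the
required upper bounds for $\max G$ and $\#G$. For the lower bounds let
$m\ge3$, and put $Q=T-A=kA/(m-1)$. Let $e\ge0$ and $c>e$. By
Proposition~\ref{exbounds}, a variety of degree at most $c+1+e$ has
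$\eps_X(m)\le eT$, and a variety of larger degree has $\eps_X(m)\ge(e+1)A$. So
$G$ contains the $(A-1-eQ)_+$ integers $x$ with $eT<x<(e+1)A$. These intervals
are disjoint, and the one with $e=\lfloor(A-2)/Q\rfloor$ is non-empty.
Therefore
\begin{align*}
 \max G&\ge\frac{A(A-2)}Q-1=\frac{m^{k+1}}{k\cdot k!}+O(m^k),\\
 \#G&\ge\sum_{e\ge0}(A-1-eQ)_+\ge\frac{(A-1)^2}{2Q}
 =\frac{m^{k+1}}{2k\cdot k!}+O(m^k).\qedhere
\end{align*}
\end{proof}

\begin{thebibliography}{HLX}

\bibitem[B]{B} E. Ballico, \emph{On singular curves in the case of positive
characteristic}, Math. Nachr. \textbf{141} (1989), 267--273.

\bibitem[BE]{BE} E. Ballico and Ph. Ellia, \emph{The maximal rank conjecture
for non-special curves in $\PP^3$}, Invent. Math. \textbf{79} (1985),
541--555; \emph{On postulation of curves in $\PP^4$}, Math. Z. \textbf{188}
(1985), 215--223; \emph{The maximal rank conjecture for non-special curves in
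$\PP^n$}, Math. Z. \textbf{196} (1987), 355--367.

\bibitem[BV]{BV} E. Ballico and E. Ventura, \emph{Minimal degree equations for
curves and surfaces (variations on a theme of Halphen)}, arXiv:1906.08117.

\bibitem[C]{C} C. Ciliberto, \emph{On the degree and genus of smooth curves in
a projective space}, Adv. Math. \textbf{81} (1990), 198--248.

\bibitem[CZ]{CZ} A. Couvreur and G. Z\'emor, \emph{Freiman's $3k-4$ theorem
for function fields}, arXiv:2408.00183.

\bibitem[G]{G} M. Green, \emph{Generic initial ideals}, Six lectures on
commutative algebra, Progr. Math. \textbf{166}, Birkh\"auser, 1998, 119--186.

\bibitem[GP]{GP} L. Gruson and C. Peskine, \emph{Genre des courbes de l'espace
projectif (II)}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{15} (1982),
401--418.

\bibitem[HK]{HK} K. Han and S. Kwak, \emph{Sharp bounds for higher linear
syzygies and classifications of projective varieties}, Math. Ann.
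\textbf{361} (2015), 535--561.

\bibitem[H]{H} J. Harris, \emph{A bound on the geometric genus of projective
varieties}, Ann. Scuola Norm. Sup. Pisa (4) \textbf{8} (1981), 35--68.

\bibitem[HLX]{HLX} X.-D. Hou, K. H. Leung and Q. Xiang, \emph{A generalization
of an addition theorem of Kneser}, J. Number Theory \textbf{97} (2002), 1--9.

\bibitem[K]{K} A. L. Knutsen, \emph{Smooth curves on projective K3 surfaces},
Math. Scand. \textbf{90} (2002), 215--231.

\bibitem[L]{L} S. L'vovsky, \emph{On number of hypersurfaces containing
projective curves}, arXiv:alg-geom/9504002.

\bibitem[N]{N} A. Noma, \emph{A bound on the Castelnuovo--Mumford regularity
for curves}, Math. Ann. \textbf{322} (2002), 69--74.

\bibitem[P]{P} E. Park, \emph{On hypersurfaces containing projective
varieties}, arXiv:1104.5599.

\bibitem[Raj]{Raj} I. Rajagopal, \emph{Possible sizes of sumsets}, Discrete
Analysis (2026), Paper No.~2; arXiv:2510.23022.

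\bibitem[Rat]{Rat} J. Rathmann, \emph{The genus of curves in $\PP^4$ and
$\PP^5$}, Math. Z. \textbf{202} (1989), 525--543.

\bibitem[SD]{SD} B. Saint-Donat, \emph{Projective models of K3 surfaces},
Amer. J. Math. \textbf{96} (1974), 602--639.

\end{thebibliography}

\end{document}
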